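\documentclass{amsart}
\usepackage{amssymb,amsmath}

\def\cG{{\mathcal G}}
\def\cM{{\mathcal M}}
\def\cE{{\mathcal E}}
\def\cF{{\mathcal F}}
\def\cJ{{\mathcal J}}
\def\cO{{\mathcal O}}
\def\cP{{\mathcal P}}
\def\PP{{\mathbb P}}
\def\vp{\varphi}
\DeclareMathOperator{\exc}{ex}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}
\title{Optimal dimension bounds for Brill-Noether loci with fixed determinant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Osserman gave improved lower bounds for the dimension of rank-$2$
Brill-Noether loci with special determinant $L$, taking into account up to
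two dimensions of $H^1(L)$. For every larger value of $h^1(L)$ we find the
best bound valid on all curves. We do this for arbitrary pairs, for
generically generated pairs and, in characteristic $0$, for stable bundles.
In particular, the bound conjectured by Grzegorczyk and Newstead holds in rank
$2$ on all curves exactly when there are at most two sections or
$h^1(L)\leq 2$. The first two bounds extend, sharply, to every rank.
\end{abstract}
\maketitle

\section{Introduction}

Let $C$ be a smooth projective curve of genus $g$, and $L$ a line bundle of
degree $d$. Pairs $(E,V)$, where $E$ has rank $r$ and determinant $L$ and
$V\subseteq H^0(E)$ has dimension $k$, form a stack $\cG(r,L,k)$. Counting
equations shows that its components have dimension at least $\rho-g$, where
$$\rho=\rho(r,d,k,g)=r^2(g-1)+1-k(k-d+r(g-1)).$$
When $L$ is special, the equations are dependent. We ask how much can be
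added to $\rho-g$ as a function of $r$, $k$ and
$$m:=h^1(L).$$

For $r=2$ and $L$ the canonical bundle $\omega$, Bertram and Feinberg
\cite{bf} and Mukai \cite{mu} showed that one can add $\binom k2$. Osserman
\cite[Theorems 1.1 and 1.3]{o1} proved two generalizations, valid on every
curve. One can add $\binom{k-\delta}2$, where $\delta$ is the least degree
of an effective divisor $\Delta$ with $h^1(L(-\Delta))>0$, and one can add
$2\binom k2$ if $m\geq2$. In \cite{o2} he obtained the term $m\binom kr$ for
some small values of $k$, under nondegeneracy hypotheses; in rank $2$ this
settles the case $k=2$. Grzegorczyk and Newstead \cite[Conjecture 2.3]{gn}
then conjectured that $m\binom kr$ can always be added for $\alpha$-stable
coherent systems (see also \cite[Question 4.1]{ne}). Zhang \cite{zh} proved
this bound in rank $2$ when $C$ is a Petri curve and the pair is
\emph{generically generated}, meaning that $V$ spans the generic fiber of $E$.

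We return to arbitrary curves, and determine the optimal bounds. Our first
result contains both of the bounds of \cite{o1}. We set $\binom n2=0$ for
$n<2$.

\begin{thm}\label{thm:all}
Let $C$ and $L$ be arbitrary, and $k\geq2$. Let $\vp_1,\vp_2$ be linearly
independent rational sections of $\omega\otimes L^{-1}$, with polar divisors
of degrees $\delta_1,\delta_2$. Then every component of $\cG(2,L,k)$ has
dimension at least
$$\rho-g+\binom{k-\delta_1}2+\binom{k-\delta_2}2+(k-1)\max\{m-2,0\}.$$
For a component containing a generically generated pair, the factor $k-1$
may be replaced by $2k-3$.
\end{thm}

This gives an improvement even for canonical determinant: if $C$ has gonality
$\gamma$, every component of $\cG(2,\omega,k)$ has dimension at least
$3g-3-\binom{k+1}2+\binom{k-\gamma}2$. For $m\geq2$ we may take
$\delta_1=\delta_2=0$. The term added to $\rho-g$ is then $(k-1)(k+m-2)$ in
general, and in the generically generated case it is
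$$\epsilon(k,m):=k(k-1)+(m-2)(2k-3)=m\binom k2-(m-2)\binom{k-2}2.$$

It was anticipated in \cite{o1} that stability would matter for larger $m$.
The next theorem says exactly how.

\begin{thm}\label{thm:ss}
Suppose that the characteristic is $0$, and $k,m\geq3$. Then every component
of $\cG(2,L,k)$ containing a pair with $E$ semistable has dimension at least
$$\rho-g+\begin{cases}3m-1&\text{if }k=3,\\
\min\{\epsilon(k,m),\ (k-1)(k+2m-5)\}&\text{if }k\geq4.\end{cases}$$
\end{thm}

None of these functions of $k$ and $m$ can be increased.

\begin{thm}\label{thm:sharp}
Fix $k,m\geq2$. In each of the following cases there is an $L$ with
$h^1(L)=m$ such that $\cG(2,L,k)$ has a component of dimension exactly
$\rho-g+x$:
\begin{itemize}
\item[(i)] $x=(k-1)(k+m-2)$, and $C=\PP^1$;
\item[(ii)] $x=\epsilon(k,m)$, and $C$ is any hyperelliptic curve with
$g\geq k+m+2$;
\item[(iii)] $m\geq3$, $x=(k-1)(k+2m-5)$, and $C$ is any hyperelliptic curve
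with $g\geq 2k+m-1$;
\item[(iv)] $k=3$, $m\geq3$, $x=3m-1$, and $C$ is a suitable complete
intersection in characteristic $0$.
\end{itemize}
In {\rm(ii)--(iv)} the general bundle of the component is stable, and in
{\rm(ii)} the general pair is generically generated.
\end{thm}

A pair with $E$ stable is $\alpha$-stable for small $\alpha>0$. The
conjecture of \cite{gn}, which is stated for arbitrary curves, is therefore
false. More precisely, we have:

\begin{cor}
Fix $k\geq1$ and $m\geq0$. The lower bound $\rho-g+m\binom k2$ holds on the
stable locus of $\cG(2,L,k)$, for all complex curves and all $L$ with
$h^1(L)=m$, if and only if $k\leq2$ or $m\leq2$.
\end{cor}

The method also gives the optimal bounds in higher rank.

\begin{thm}\label{thm:rank}
Suppose $k\geq r\geq2$ and $m\geq2$, and put $s=k-r$. Every component of
$\cG(r,L,k)$ has dimension at least
$$\rho-g+\min\bigl\{(s+1)(s+m),\ (k-1)\max\{k+m-2r+2,0\}\bigr\}.$$
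Every component containing a generically generated pair has dimension at
least
$$\rho-g+m(rs+1)+(r-1)s(s-1).$$
For each $r,k,m$, each of these bounds is attained for some $C$ and $L$.
\end{thm}

As in \cite{bf,mu,o1}, the relations among the equations come from the
residue theorem. They are governed by a linear map whose injectivity is
studied in \cite{o2} and \cite{zh}. Zhang observed that injectivity can fail
on special curves. We show that the rank of this map can always be added to
$\rho-g$, and we compute the least possible rank. Theorem \ref{thm:ss} needs
more. When the rank is small, we find the missing dimensions by deforming the
line bundle generated by $V$. The necessary inequality for special divisors
comes from the linear Kneser theorem of Hou, Leung and Xiang \cite{hlx}.

\section{Preliminaries}\label{sec:prelim}

The base field $F$ is algebraically closed, of any characteristic unless we
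say otherwise, and $K$ is the function field of $C$. We write
$$A=\omega\otimes L^{-1},\qquad a=\deg A=2g-2-d,$$
so that $h^0(A)=m$. Our stacks are those of \cite[\S2]{o1}. In particular an
isomorphism $\det E\cong L$ is part of the data, and the stack $\cM(r,L)$ of
bundles is smooth of dimension $(r^2-1)(g-1)$. For classical facts on linear
series we refer to \cite{acgh}.

\begin{defn}
The {\bf excess} of a pair is
$$\exc(E,V)=\dim_{(E,V)}\cG(r,L,k)-(\rho-g).$$
\end{defn}

A lower bound for the excess on an open substack gives a bound for every
component meeting that substack. Semistability and generic generation are open
conditions, so all of our theorems are statements about the excess.

We use the following local model near $(E,V)$. Let $S\to\cM(r,L)$ be a smooth
morphism from an irreducible affine scheme, with $E$ in its image. Let $\cE$
be the corresponding bundle on $C\times S$, and $p$ the projection to $S$.
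For an effective divisor $D$ on $C$ of large degree, $p_*\cE(D)$ and
$\cP=p_*(\cE(D)/\cE)$ are vector bundles of ranks $\chi(E)+r\deg D$ and
$r\deg D$. Let $Y$ be the total space of $(p_*\cE(D))^{\oplus k}$, with
tautological sections $s_1,\dots,s_k$. Their polar parts form a section
$\sigma=(\sigma_1,\dots,\sigma_k)$ of $\cP^{\oplus k}$ on $Y$. Let $Z$ be its
zero scheme. The open subset of $Z$ where the $s_i$ are independent is a
$\mathrm{GL}_k$-torsor over $S\times_{\cM(r,L)}\cG(r,L,k)$. Thus, if $z\in Z$
is given by a basis of $V$,
\begin{equation}\label{eq:model}
\exc(E,V)=\dim_zZ-(\dim Y-kr\deg D).
\end{equation}

\begin{lem}\label{lem:petri}
Let $\mu:V\otimes H^0(\omega\otimes E^*)\to H^0(\omega\otimes(\End E/\cO))$
be the Petri map. Then $0\leq\exc(E,V)\leq\dim\ker\mu$. If the pair is not
generically generated and $M=\ker(V\otimes\cO\to E)$, then
$\dim\ker\mu=h^1(M^*\otimes E)$.
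\end{lem}

\begin{proof}
The cokernel of the derivative of $\sigma$ at $z$ is the cokernel of the cup
product $H^1(\End_0E)\to\Hom(V,H^1(E))$, which is Serre dual to $\ker\mu$. So
the inequalities follow from \eqref{eq:model}. A scalar endomorphism of rank
less than $r$ is zero. Hence, if the pair is not generically generated,
$\ker\mu=H^0(M\otimes\omega\otimes E^*)$.
\end{proof}

The following count is a variant of one used for $k=2$ in \cite[\S4]{o2}.

\begin{lem}\label{lem:count}
Suppose $r=2$, and that $V$ generates an invertible subsheaf $N\subset E$ of
degree $e$. Let $\Gamma$ be the dimension of $G^{k-1}_e(C)$ at $(N,V)$. Then
$$\dim_{(E,V)}\cG(2,L,k)\geq\Gamma+g-2+d-2e.$$
Equivalently, $\exc(E,V)\geq k^2-1+\Gamma+(k-1)a-2e$.
\end{lem}

\begin{proof}
Consider triples consisting of a basepoint-free series $(N',V')$ in
$G^{k-1}_e(C)$, a bundle $E'$ in $\cM(2,L)$, and a line in $\Hom(N',E')$. By
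the usual count of equations, their stack has dimension at least
$$\Gamma+3g-3+\chi(E\otimes N^{-1})-1=\Gamma+g-2+d-2e$$
at the given point. It maps injectively to $\cG(2,L,k)$ over $\cM(2,L)$,
because $N'$ is recovered as the subsheaf generated by $V'$.
\end{proof}

\section{Residue relations}

Assume $k\geq r$. We identify $A\otimes\bigwedge^{r-1}E$ with
$\omega\otimes E^*$ by sending $\vp\otimes\eta$ to
$x\mapsto\vp(x\wedge\eta)$. For a finite-dimensional space $W$ of rational
sections of $A$, define
\begin{gather*}
\theta_W:\textstyle\bigwedge^rV\otimes W\to V\otimes_F(\omega\otimes E^*)_K,\\
(v_1\wedge\dots\wedge v_r)\otimes\vp\mapsto
\sum_i(-1)^{i-1}v_i\otimes
\vp\,(v_1\wedge\dots\widehat{v_i}\dots\wedge v_r).
\end{gather*}
This is essentially the map studied in \cite[\S2]{o2} and \cite{zh}. When it
is injective, part (i) below is the principle underlying those papers.

\begin{prop}\label{prop:residue}
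{\rm(i)} If $W\subseteq H^0(A)$, then $\exc(E,V)\geq\rk\theta_W$.

{\rm(ii)} If $r=2$, and $W$ has a basis $\vp_1,\dots,\vp_n$ with polar
divisors $\Delta_i$ of degrees $\delta_i$, then
$$\exc(E,V)\geq\rk\theta_W-\sum_i\left(\binom k2-\binom{k-\delta_i}2\right).$$
\end{prop}

\begin{proof}
Choose an effective divisor $\Delta$ with $W\subseteq H^0(A(\Delta))$. In the
local model, take $D$ disjoint from $\Delta$, and so large that
$H^0(\omega\otimes E^*(\Delta-D))=0$. Put $\cJ=p_*(\cE(D)/\cE(-rD))$. Each
$\vp\in W$ defines a multilinear form on $\cJ$ by
$$R_\vp(u_1,\dots,u_r)=\sum_{P\in D}\res_P\vp(u_1\wedge\dots\wedge u_r).$$
It vanishes when all the $u_i$ lie in the kernel of $\cJ\to\cP$.

Since $S$ is affine, we may choose a splitting $\iota:\cP\to\cJ$ and write
$s_i=s_i^+ +\iota\sigma_i$ in $\cJ$. For $I=(i_1<\dots<i_r)$, define a linear
form on the bundle $\cP^{\oplus k}$ over $Y$ by
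$$\tau_{I,\vp}(x_1,\dots,x_k)=\sum_{\nu=1}^r
R_\vp(s^+_{i_1},\dots,s^+_{i_{\nu-1}},\iota x_{i_\nu},
s_{i_{\nu+1}},\dots,s_{i_r}).$$
For $x=\sigma$ the sum telescopes, and the residue theorem gives
\begin{equation}\label{eq:relation}
\tau_{I,\vp}(\sigma)=R_\vp(s_{i_1},\dots,s_{i_r})
=-\sum_{P\in\Delta}\res_P\vp(s_{i_1}\wedge\dots\wedge s_{i_r}).
\end{equation}

At $z$ we have $s_i^+=s_i$. There, $\tau_{I,\vp}$ is the residue pairing
along $D$ with the element
$\theta_W((s_{i_1}\wedge\dots\wedge s_{i_r})\otimes\vp)$ of
$V\otimes H^0(\omega\otimes E^*(\Delta))$. By our choice of $D$, these forms
span a space of dimension $\rk\theta_W$ at $z$. Choose that many which are
independent at $z$. Near $z$, their common kernel is a subbundle of
$\cP^{\oplus k}$.

Let $Y'\subseteq Y$ be the locus where all the functions \eqref{eq:relation}
vanish. It contains $Z$, and on $Y'$ the section $\sigma$ takes values in
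this subbundle. Hence
$$\dim_zZ\geq\dim_zY'-kr\deg D+\rk\theta_W.$$
In case (i) we have $Y'=Y$, and \eqref{eq:model} finishes the proof.

In case (ii), the form $\sum_{P\in\Delta_i}\res_P\vp_i(u\wedge u')$ is
symplectic on the bundle $p_*(\cE|_{\Delta_i\times S})$, which has rank
$2\delta_i$. Shrink $S$ so that these bundles have symplectic frames. As a
set, $Y'$ is then the preimage of $\prod_iX_{\delta_i}$ under a morphism from
$Y$ to an affine space, where $X_\delta\subseteq(F^{2\delta})^k$ consists of
the $k$-tuples spanning an isotropic subspace.

The variety $X_\delta$ is the image of a vector bundle of rank $k\delta$ over
the Lagrangian Grassmannian, so it is irreducible. For $k\geq\delta$ this
parametrization is generically injective, so $X_\delta$ has codimension
$$k\delta-\binom{\delta+1}2=\binom k2-\binom{k-\delta}2.$$
For $k<\delta$ it is cut out by $\binom k2$ equations. Pulling back from a
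smooth variety does not increase the codimension of components, and (ii)
follows.
\end{proof}

We now bound the rank of $\theta_W$.

\begin{lem}\label{lem:mult}
Let $U,W\subset K$ be $F$-subspaces of dimensions $u\geq1$ and $n\geq2$. The
map
$$\beta:\textstyle\bigwedge^2U\otimes W\to U\otimes_FK,\qquad
(x\wedge x')\otimes w\mapsto x\otimes x'w-x'\otimes xw$$
has rank at least $(u-1)(u+n-2)$.
\end{lem}

\begin{proof}
For $n=2$ we must show that $\beta$ is injective. Let $w_1,w_2$ be a basis of
$W$. Embed $\bigwedge^2U$ in the integral domain $K\otimes_FK$ by
$x\wedge x'\mapsto x\otimes x'-x'\otimes x$. An element of the kernel is a
relation $\alpha_1(1\otimes w_1)+\alpha_2(1\otimes w_2)=0$ with
$\alpha_i\in\bigwedge^2U$. Exchanging the factors gives
$\alpha_1(w_1\otimes1)+\alpha_2(w_2\otimes1)=0$. The determinant
$w_2\otimes w_1-w_1\otimes w_2$ of this system is nonzero, so
$\alpha_1=\alpha_2=0$.

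For $n>2$, fix $P\in C$. After multiplying $U$ and $W$ by rational functions,
we may write $U=Fx_0\oplus U'$ and $W=Fw_0\oplus W'$, where
$x_0(P)=w_0(P)=1$ and $U',W'$ vanish at $P$. Evaluating the second factor at
$P$ kills $\beta(\bigwedge^2U\otimes W')$, and sends
$\beta((x\wedge x_0)\otimes w_0)$ to $x$ for every $x\in U'$. So passing from
$W'$ to $W$ raises the rank by at least $u-1$, and we conclude by induction.
\end{proof}

\begin{prop}\label{prop:rank}
Let $\dim W=n\geq2$ and $s=k-r$, and let $t$ be the rank of the subsheaf
$E_V\subseteq E$ generated by $V$. Then
$$\rk\theta_W\geq\begin{cases}(s+1)(s+n)&\text{if }t=r-1,\\
n(rs+1)+(r-1)s(s-1)&\text{if }t=r.\end{cases}$$
\end{prop}

\begin{proof}
General elements $e_1,\dots,e_{t-1}$ of $V$ span a trivial subbundle of the
globally generated bundle $E_V$. Let $V_0$ be their span, and $V_1$ a
complement in $V$. Then $V_1$ injects into the sections of the line bundle
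$E_V/(V_0\otimes\cO)$. Extend the $e_i$ to a basis of $E_K$ such that
$e_1,\dots,e_t$ span $(E_V)_K$.

The formula for $\theta_W$ makes sense for any $F$-linear map $V\to E_K$.
Modify the given map by multiplying the first $t-1$ coordinates of the
elements of $V_1$ by $\lambda\in F$. For $\lambda\neq0$ this amounts to
applying automorphisms of $V$ and $E_K$, so the rank of $\theta_W$ is
unchanged. By semicontinuity it suffices to treat $\lambda=0$. Then
$V_1=Ue_t$, where $U\subset K$ has dimension $k-t+1$.

Identify $W$ with a subspace of $K$. For $J\subseteq\{1,\dots,t-1\}$ with
$|J|=r-2$, write $e_J$ for the corresponding wedge product. For $x,x'\in U$
we have
$$\theta_W((xe_t\wedge x'e_t\wedge e_J)\otimes w)
=\beta((x\wedge x')\otimes w)\,e_t\wedge e_J.$$
If $t=r-1$ there is one such $J$, and Lemma \ref{lem:mult} gives the claim.

If $t=r$ there are $r-1$ such $J$. In addition, modulo $V_0$ in the first
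factor, $(xe_r\wedge e_1\wedge\dots\wedge e_{r-1})\otimes w$ maps to
$(x\otimes w)\,e_1\wedge\dots\wedge e_{r-1}$. These $r$ contributions involve
different basis vectors of $\bigwedge^{r-1}E_K$. The rank is therefore at
least $(r-1)s(s+n-1)+n(s+1)$, which is the stated number.
\end{proof}

\section{Dimension bounds in fixed determinant}\label{sec:bounds}

\begin{proof}[Proof of Theorem \ref{thm:all}]
For $r=2$, the two bounds of Proposition \ref{prop:rank} are $(k-1)(k+n-2)$
and $\epsilon(k,n)$. If $m\geq2$, apply Proposition \ref{prop:residue}(i)
with $W=H^0(A)$. This gives the assertion with $\delta_1=\delta_2=0$, which
is the strongest case. If $m<2$, let $W$ be spanned by $\vp_1,\vp_2$. Both
bounds then equal $2\binom k2$, and we apply Proposition
\ref{prop:residue}(ii).
\end{proof}

\begin{proof}[Proof of the lower bounds in Theorem \ref{thm:rank}]
The generically generated case follows from Propositions
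\ref{prop:residue}(i) and \ref{prop:rank}. The term added there exceeds
$(s+1)(s+m)$ by $s((r-1)(s+m-1)-s-1)\geq0$, so the first bound also holds for
such pairs.

Now suppose that $V$ has generic rank $t=r-q$, with $1\leq q\leq r-1$. We
claim that
\begin{equation}\label{eq:psi}
\exc(E,V)\geq\psi(q):=(s+q)(s+m+1-q).
\end{equation}
For $q=1$ this follows from the same two propositions.

For $q\geq2$, let $E'$ be the saturation of $E_V$, let $e=\deg E'$, and put
$Q=E/E'$. The line bundle $E_V/(V_0\otimes\cO)$ considered above has at least
$k-t+1$ sections, so $e\geq k-t$. The relative Quot scheme over $\cM(r,L)$
has dimension at least $\dim\cM(r,L)+\chi(E'^*\otimes Q)$ at $E'\subset E$.
Choosing $V\subseteq H^0(E')$ adds at least $k(\chi(E')-k)$ to this. On the
open locus where $V$ generically generates $E'$, the resulting stack injects
into $\cG(r,L,k)$. Therefore
$$\exc(E,V)\geq\chi(E'^*\otimes Q)-k\chi(Q)=(k-t)(q(g-1)-d)+se.$$
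Since $a\geq m-1$, we have $q(g-1)-d=a+(q-2)(g-1)\geq m+1-q$. This proves
\eqref{eq:psi}.

The function $\psi$ is concave and the excess is nonnegative. So the excess
is at least $\min\{\psi(1),\max\{\psi(r-1),0\}\}$, as asserted.
\end{proof}

\section{Semistable bundles}

In this section $F$ has characteristic $0$, and we write tensor products of
line bundles additively. Put $\ell=h^0(L)$ and $c=a-2(m-1)$. By Riemann-Roch,
\begin{equation}\label{eq:rr}
g=\ell+m+c-1.
\end{equation}
We need two lemmas on linear series. The first is the usual dimension count
for secant planes.

\begin{lem}\label{lem:secant}
Let $\Gamma$ be the dimension of $G^{k-1}_e(C)$ at $(N,V)$, and let $B$ be an
effective divisor with $h^0(B)=1$. Then
$$\Gamma+(k-1)\deg B\geq k(h^0(N+B)-k).$$
\end{lem}

\begin{proof}
Consider pairs $(B',V')$, where $B'$ is effective of degree $\deg B$, and
$V'\subseteq H^0(N+B)$ has dimension $k$ and vanishes along $B'$. They form a
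scheme of dimension at least $\deg B+k(h^0(N+B)-k)-k\deg B$ at $(B,V)$. Near
this point $h^0(B')=1$, so the map $(B',V')\mapsto(N+B-B',V')$ is injective.
\end{proof}

The second uses the following theorem of Hou, Leung and Xiang \cite{hlx}.
\emph{Let $K/K_0$ be a finite separable field extension, let $P,Q\subseteq K$
be nonzero $K_0$-subspaces, and let $PQ$ be the span of their products. Then
$$\dim PQ\geq\dim P+\dim Q-[K_1:K_0],$$
where $K_1$ is the field $\{x\in K:xPQ\subseteq PQ\}$.} As in \cite{cz}, we
apply it over a rational subfield of a function field.

\begin{lem}\label{lem:kneser}
Suppose $\ell>0$. Let $T$ be a basepoint-free line bundle of degree $\tau$
with $h^0(A-T)>0$, and put $h=m-h^0(A-T)$.
\begin{itemize}
\item[(i)] If $3h>2\tau$, then $g\geq3\ell$.
\item[(ii)] If $2h>\tau$, then $2g\geq4\ell+m-1$.
\end{itemize}
\end{lem}

\begin{proof}
The hypothesis is $h>\nu(\tau-h)$, with $\nu=2$ in (i) and $\nu=1$ in (ii).
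It forces $\tau>0$. So we may take $T$ to be a fiber of a map
$\pi:C\to\PP^1$ of degree $\tau$. Let $K_0=F(\PP^1)$. For any line bundle
$J$, splitting $\pi_*J$ shows that the $K_0$-span of $H^0(J)$ has dimension
$h^0(J)-h^0(J-T)$.

For $i\geq0$, let $P$, $Q_i$ and $R_i$ be the $K_0$-spans of $H^0(A)$,
$H^0(L-iT)$ and $H^0(\omega-iT)$. Put $q_i=\dim Q_i$ and $r_i=\dim R_i$. Then
$$\dim P=h,\qquad\sum q_i=\ell,\qquad\sum r_i=g,\qquad PQ_i\subseteq R_i.$$

Suppose $q_i>0$. Let $K_1$ be the stabilizer of $PQ_i$, and put
$\delta=[K_1:K_0]$, $h'=\dim K_1P$ and $q'=\dim K_1Q_i$. The trace of a
regular differential to $\PP^1$ is zero. Hence $K_1P$ and $K_1Q_i$ are
orthogonal for the trace pairing between rational sections of $A$ and of $L$.
This pairing is perfect, so $h'+q'\leq\tau$, and
$$h'\geq h>\nu(\tau-h)\geq\nu q'.$$
Both $h'$ and $q'$ are multiples of $\delta$, so $h'-\delta\geq\nu q'$. The
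theorem quoted above, applied to $K_1P$ and $K_1Q_i$, gives
$$r_i\geq h'+q'-\delta\geq(\nu+1)q_i.$$
Summing over $i$ proves (i).

For (ii), let $n$ be the largest index with $q_n>0$. Then $r_n\geq h$ and
$r_n\geq2q_n$, so $r_n\geq h/2+q_n$. Also
$$h^0(\omega-(n+1)T)\geq h^0(L-nT)+h^0(A-T)-1=q_n+m-h-1.$$
Adding these to $\sum_{i<n}r_i\geq2(\ell-q_n)$ gives $g\geq2\ell+m-h/2-1$.
Since $h\leq m-1$, this proves (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ss}]
Let $E$ be semistable. The asserted bound on the excess is at most
$\epsilon(k,m)$, so we may assume
\begin{equation}\label{eq:assume}
\exc(E,V)<\epsilon(k,m).
\end{equation}
By Theorem \ref{thm:all}, $V$ then generates a line bundle $N$, and its
degree $e$ satisfies $2e\leq d$. Let $M=\ker(V\otimes\cO\to N)$. With
$\Gamma$ as in Lemma \ref{lem:count}, put
$$y=\Gamma+(k-1)a-2e.$$
The kernel of $\bigwedge^2V\otimes\cO\to V\otimes N$ is $\bigwedge^2M$. So
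Lemma \ref{lem:count} and Proposition \ref{prop:residue}(i) give the two
estimates
\begin{equation}\label{eq:two}
\exc(E,V)\geq k^2-1+y,\qquad
\exc(E,V)\geq m\binom k2-h^0(A\otimes\textstyle\bigwedge^2M).
\end{equation}

From \eqref{eq:rr} we compute $\rho-g+\epsilon(k,m)=3(\ell-k)-(k-3)c$. By
Lemma \ref{lem:count}, the dimension at $(E,V)$ is at least $g-2$. Hence
\eqref{eq:assume} implies
\begin{equation}\label{eq:big}
g+(k-3)c+3k-1\leq3\ell.
\end{equation}
Here $c\geq0$: this is Clifford's theorem if $\ell>0$, and follows from
$d\geq0$ if $\ell=0$. So in fact $3\ell>g$.

\smallskip\noindent\emph{The case $k=3$.}
Here $\bigwedge^2M=-N$, so \eqref{eq:two} gives the theorem if
$h^0(A-N)\leq1$. Otherwise, let $B_0$ and $B_1$ be the fixed and moving parts
of $|A-N|$. Lemmas \ref{lem:secant} and \ref{lem:kneser}(i) give
$$\Gamma+2\deg B_0\geq3(h^0(A-B_1)-3),\qquad
2\deg B_1\geq3(m-h^0(A-B_1)).$$
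Their sum is $y\geq3(m-3)$. Thus $\exc(E,V)\geq3m-1$.

\smallskip\noindent\emph{The case $k\geq4$.}
By \eqref{eq:assume} and \eqref{eq:two},
\begin{equation}\label{eq:upper}
y\leq(2k-3)(m-3)+k-3,
\end{equation}
and it suffices to prove
\begin{equation}\label{eq:goal}
y\geq2(k-1)(m-3).
\end{equation}
From \eqref{eq:big} and \eqref{eq:rr} we obtain
\begin{equation}\label{eq:ell}
2\ell\geq m+2c+10.
\end{equation}
Thus $\ell\geq7$, $g\geq9$ and $2g\leq4\ell+m-12$. Lemma
\ref{lem:kneser}(ii) now shows that
\begin{equation}\label{eq:half}
m-h^0(A-T)\leq\tfrac12\deg T
\quad\text{if $T$ is basepoint-free and $h^0(A-T)>0$.}
\end{equation}

Suppose that $C$ is hyperelliptic. Since $e\leq g-1$, the basepoint-free
bundle $N$ is a multiple of the $g^1_2$. So
$\Gamma\geq k(e/2+1-k)\geq2e-4(k-1)$. Together with $a\geq2m-2$, this gives
\eqref{eq:goal}. From now on $C$ is not hyperelliptic.

Let $f:C\to C'$ be the map to the normalization of the image of $C$ under
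$V$, let $\gamma=\deg f$, and write $N=f^*N'$. Take general points
$P_1,\dots,P_{k-2}$ of $C'$, and put $D_i=f^*P_i$. By the general position
theorem, the pencil $V(-\sum P_i)$ generates $N'-\sum P_i$. The snake lemma
then gives the following sequence, as in \cite{la}:
$$0\to\cO(\textstyle\sum D_i-N)\to M\to\bigoplus\cO(-D_i)\to0.$$
Put $N_3=N-D_1-\dots-D_{k-3}$. It is basepoint-free of degree $n\gamma$,
where $n=\deg N'-k+3\geq2$. Set
$$j=h^0(A-N_3),\qquad m_2=h^0(A-D_1-D_2)\leq m-2.$$
Taking the second exterior power of the sequence gives
$$h^0(A\otimes{\textstyle\bigwedge^2M})\leq(k-2)j+\binom{k-2}2m_2.$$
By \eqref{eq:assume} and \eqref{eq:two}, the left side exceeds
$(m-2)\binom{k-2}2$. Therefore
\begin{equation}\label{eq:j}
2j>(k-3)(m-2-m_2)\geq0.
\end{equation}

Let $B_0$ and $B_1$ be the fixed and moving parts of $|A-N_3|$, of degrees
$b_0$ and $b_1$, and put $m_1=h^0(A-B_1)$. Since $a=b_0+b_1+n\gamma$ and
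$e=(n+k-3)\gamma$,
\begin{equation}\label{eq:y}
y=\Gamma+(k-1)(b_0+b_1)+(k-3)(n-2)\gamma.
\end{equation}
By \eqref{eq:half} and Clifford's theorem,
\begin{equation}\label{eq:b1}
b_1\geq2(m-m_1),\qquad b_1\geq2(j-1).
\end{equation}
The second inequality is strict if $j\geq2$, because $h^1(B_1)\geq\ell\geq2$
and $C$ is not hyperelliptic.

\smallskip
\emph{Suppose $n=2$.} Then $C'=\PP^1$, $N=(k-1)D_1$ and $N_3=2D_1$. The
function $i\mapsto h^0(B_0+iD_1)$ is convex, with values $1$ at $i=0$ and
$m_1\geq3$ at $i=2$. So $h^0(N+B_0)-k\geq(k-1)(m_1-3)/2$. As $k\geq4$, Lemma
\ref{lem:secant} gives $\Gamma+(k-1)b_0\geq2(k-1)(m_1-3)$. With \eqref{eq:y}
and \eqref{eq:b1}, this proves \eqref{eq:goal}.

\smallskip
For $n\geq3$ we apply Lemma \ref{lem:secant} differently. Let $I$ be the set
of $i\leq k-3$ with $D_i\leq B_0$, and put $B=B_0-\sum_{i\in I}D_i$. In
$H^0(N+B)$, the sections vanishing on the remaining $k-3-|I|$ fibers form the
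subspace $H^0(A-B_1)$. Each of those fibers is reduced, so it has a point
outside $B$. Hence this subspace meets $V$ in codimension $k-3-|I|$, and
$h^0(N+B)\geq m_1+k-3-|I|$. Lemma \ref{lem:secant} yields
$$\Gamma+(k-1)b_0\geq k(m_1-3)+|I|\,((k-1)\gamma-k).$$
The last term is nonnegative if $\gamma\geq2$, and at least $-(k-3)$ if
$\gamma=1$. Put $w=(n-2)\gamma$ in the first case and $w=n-3$ in the second.
Then \eqref{eq:y} and \eqref{eq:b1} give
\begin{equation}\label{eq:main}
y\geq k(m-3)+(k/2-1)b_1+(k-3)w.
\end{equation}
If $\gamma=1$, the net $V(-P_1-\dots-P_{k-3})$ maps $C$ birationally to a
plane curve of degree $n$. Since $g\geq9$, this forces $n\geq6$.

\smallskip
\emph{Suppose $n\geq4$.} Then $w\geq n\gamma/2$ in both cases, and
$n\gamma/2\geq m-j$ by \eqref{eq:half} for $T=N_3$. So \eqref{eq:main} gives
$$y\geq k(m-3)+(k-2)(j-1)+(k-3)(m-j)\geq(2k-3)(m-3)+2(k-3).$$
This contradicts \eqref{eq:upper}.

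\smallskip
\emph{Suppose $n=3$.} Then $w=\gamma\geq2$. Since $N'$ has degree $k$ and at
least $k$ sections, $C'$ has genus at most $1$. As $k\geq4$, the bundle $N_3$
is the pullback of a general line bundle of degree $3$. Let $t_1,t_2,t_3$ be
the numbers of conditions imposed successively on $H^0(A)$ by three general
fibers of $f$. Then
$$m-m_2=t_1+t_2,\qquad m-j=t_1+t_2+t_3.$$
The $t_i$ are the ranks of a decreasing chain of nonzero subsheaves of
$f_*A$, so $t_1\geq t_2\geq t_3\geq1$. The divisor $D_1+D_2$ is
basepoint-free, so \eqref{eq:half} gives $\gamma\geq t_1+t_2=m-j-t_3$. Also,
\eqref{eq:j} gives $j-1\geq(k-3)(t_3-1)$. Substituting in \eqref{eq:main},
$$y\geq(2k-3)(m-3)+k-3+(k/2-1)\bigl(b_1-2(j-1)\bigr).$$
By \eqref{eq:upper} and the strict form of \eqref{eq:b1}, we must have $j=1$.

Now \eqref{eq:j} leaves two possibilities. The first is $t_1=t_2=t_3=1$.
Then $m=4$, and \eqref{eq:main} gives $y\geq k+2(k-3)\geq2(k-1)$, which is
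\eqref{eq:goal}.

The second is $k=4$ and $(t_1,t_2,t_3)=(2,1,1)$, so that $m=5$. Here
$\gamma\geq3$ and $8+\gamma\leq y\leq11$. Thus $\gamma=3$ and $e=12$, and
$9\leq a\leq11$. The field generated by ratios of sections of $A$ contains
$F(C')$, because $j>0$. It is strictly larger, because $t_1=2$. Since
$\gamma$ is prime, $|A|$ maps $C$ birationally to a nondegenerate curve of
degree at most $11$ in $\PP^4$. Castelnuovo's bound gives $g\leq12$. But
$c=a-8\geq1$, so \eqref{eq:ell} and \eqref{eq:rr} give $g\geq14$. This
contradiction completes the proof.
\end{proof}

\section{Sharpness}

The examples of this section prove Theorem \ref{thm:sharp} and the last
assertion of Theorem \ref{thm:rank}. In each of them, the upper bound of
Lemma \ref{lem:petri} agrees with a lower bound already proved.

\begin{ex}
Let $C=\PP^1$ and $L=\cO(-m-1)$. With $s=k-r$ and $\psi$ as in
\eqref{eq:psi}, take $1\leq q\leq\min\{r-1,s+m+1\}$. Let $E'$ be globally
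generated of rank $r-q$ and degree $s+q$. Let $Q$ be a sum of $q$ line
bundles of degree at most $-2$, with total degree $-(m+1+s+q)$. Put
$E=E'\oplus Q$ and $V=H^0(E)$. Then $M=\cO(-1)^{s+q}$, and
$$h^1(M^*\otimes E)=(s+q)\,h^1(Q(1))=\psi(q).$$
The two extreme values of $q$ show that the first bound of Theorem
\ref{thm:rank} is attained. For $r=2$ this is Theorem \ref{thm:sharp}(i).
\end{ex}

In the next two examples $\pi:C\to\PP^1$ is hyperelliptic, $H=\pi^*\cO(1)$,
and $L=H^{g-m}$, so that $A=H^{m-1}$. Recall that for $i\leq g$ every section
of $H^i$ is a pullback.

\begin{ex}\label{ex:gg}
Let $\cF$ be a balanced bundle of rank $r$ and degree $s=k-r$ on $\PP^1$, and
let $V=H^0(\cF)$. Put $n=m+s$, and suppose $j:=g-n\geq0$. Choose $j$ reduced
fibers of $\pi$, and a general line in $\pi^*\cF$ at each of their $2j$
points. Define $E\supseteq\pi^*\cF$ by letting $E^*\subseteq\pi^*\cF^*$
consist of the sections annihilating these lines. Then $\det E=L$, and
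$(E,V)$ is generically generated.

Assume that $j=0$ or $r=2$. Every section of $\omega\otimes\pi^*\cF^*$ comes
from $\cF^*(g-1)$. It lies in $\omega\otimes E^*$ exactly when it vanishes at
the $j$ chosen points of $\PP^1$. Thus $\ker\mu$ is the preimage of the
scalar endomorphisms under
$$H^0(\cF)\otimes H^0(\cF^*(n-1))\to H^0((\End\cF)(n-1)).$$
This map is surjective, because both bundles on the left are globally
generated on $\PP^1$. Hence
$$\dim\ker\mu=k(rn-s)-(r^2-1)n=m(rs+1)+(r-1)s(s-1).$$
Taking $j=0$ shows that the second bound of Theorem \ref{thm:rank} is
attained.

For Theorem \ref{thm:sharp}(ii), it remains to see that $E$ is stable when
$r=2$ and $j\geq4$. Suppose that $\Lambda\subset E$ is a line subbundle of
degree at least $d/2=k-2+j$. Put $\Lambda_0=\Lambda\cap\pi^*\cF$ and
$t=\deg\Lambda-\deg\Lambda_0$. The subbundle $\Lambda_0$ of $\pi^*\cF$
contains $t$ of the chosen lines. Since $\deg\Lambda_0\leq k-1$, we have
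$3\leq t\leq2j$. The line bundle $\Lambda_0^*\otimes(\pi^*\cF/\Lambda_0)$ has
degree at most $2t-2j\leq t$. By Clifford and Riemann-Roch it has fewer than
$t$ sections. So the subbundles of this degree form a family of dimension
less than $t$, and none contains $t$ general lines. Thus $E$ is stable.
\end{ex}

For the remaining examples we recall that, if $g\geq2$ and
$t=\deg Q-\deg N>0$, a general extension of line bundles
\begin{equation}\label{eq:ext}
0\to N\to E\to Q\to0
\end{equation}
is stable. Indeed, a line subbundle of degree at least $d/2$ is a lift of
some $Q(-D)$ with $2\deg D\leq t$. The classes admitting such a lift depend
on at most $t$ parameters, whereas the space of extensions has dimension
$t+g-1$. We regard the extension class as a functional $\xi$ on
$H^0(\omega\otimes Q\otimes N^{-1})$.

\begin{ex}
Let $m\geq3$ and $g\geq2k+m-1$. Take $N=H^{k-1}$, $V=H^0(N)$ and
$Q=H^{g-m-k+1}$. A general extension \eqref{eq:ext} is stable, and $M^*$ is a
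sum of $k-1$ copies of $H$. We have
$$u:=h^0(Q\otimes H)=g-m-k+3\leq g-k=h^1(N\otimes H).$$
If $\xi$ is a sum of evaluations at $u$ general points, the connecting map
$H^0(Q\otimes H)\to H^1(N\otimes H)$ is therefore injective. The same then
holds for general $\xi$, so $h^0(E\otimes H)=k+1$. Since
$\chi(E\otimes H)=6-2m$, we get
$$h^1(M^*\otimes E)=(k-1)(k+2m-5).$$
Lemma \ref{lem:count} gives the same number as a lower bound for the excess.
This proves Theorem \ref{thm:sharp}(iii).
\end{ex}

\begin{ex}
Let $k=3$ and $m\geq3$, in characteristic $0$. Choose a smooth plane curve
$C_0$ of degree $n\geq7$ with $n+m$ odd. Let $C\subset\PP^{m-1}$ be defined
by the equation of $C_0$ in $x_0,x_1,x_2$, together with
$$x_i^3=f_i(x_0,x_1,x_2)\qquad(3\leq i\leq m-1)$$
for general cubic forms $f_i$. Then $C$ is a smooth complete intersection,
and the projection $f:C\to C_0$ is Galois of degree $3^{m-3}$. Take
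$N=A=\cO(1)$ and $V=\langle x_0,x_1,x_2\rangle$. Then
$\omega=\cO(n+2m-9)$, $L=\cO(n+2m-10)$ and $h^1(L)=m$. With
$Q=L\otimes N^{-1}$, a general extension \eqref{eq:ext} is stable.

Put $\cF=M\otimes L$. We have $\cF\cong M^*\otimes Q$, and $\cF$ is Serre
dual to $M^*\otimes N$. In particular $\chi(M^*\otimes E)=0$. The coordinate
ring of $C$ modulo $V$ vanishes in degrees above $2m-6$, so
$V\otimes H^0(L)\to H^0(\omega)$ is surjective. It follows that
$$h^0(M^*\otimes N)=h^1(\cF)=3m-1,\qquad h^0(\cF)=2g+3(m-1-3^{m-3}n).$$
The second number is even; call it $2u$. We will show that the connecting map
$H^0(\cF)\to H^1(M^*\otimes N)$ is injective for general $\xi$. This gives
$h^1(M^*\otimes E)=3m-1$, and so proves Theorem \ref{thm:sharp}(iv).

We first claim that every line subbundle of $\cF$ has at most $u$ sections.
Two line subbundles with more would share a nonzero section. So such a
subbundle would be unique, and hence Galois invariant. It would therefore be
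$f^*R^{-1}\otimes L$ for a line subbundle $R^{-1}$ of
$M_0=\ker(V\otimes\cO_{C_0}\to\cO_{C_0}(1))$. The bundle $R$ is globally
generated and nontrivial, so its degree is at least the gonality $n-1$ of
$C_0$.

Now $f_*L$ is a sum of bundles $\cO_{C_0}(t)$ with $t\geq0$. A reduced
divisor in $|R|$ imposes at least $\min\{t+1,n-1\}$ conditions on forms of
degree $t$. Writing $h_t=h^0(\cO_{C_0}(t))$, we find
$$2h^0(R^{-1}(t))\leq2h_t-\min\{t+2,n\}=3h_t-h_{t+1}\leq h^0(M_0(t)).$$
Summing over the summands of $f_*L$ proves the claim.

Next, $u$ general points impose independent conditions on $H^0(\cF)$.
Otherwise, take the least $i<u$ for which the sections vanishing on a general
divisor $D$ of degree $i$ lie in a line subbundle $\Lambda_D$. These sections
form a space of dimension $2(u-i)\geq2$. Some nonzero one vanishes at a
further general point, so $\Lambda_D$ does not change when one point of $D$
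is replaced by another general point. Hence $\Lambda_D$ is independent of the
general divisor $D$. It then has $i+2(u-i)>u$ sections, contrary to the
claim.

Thus $H^0(\cF)\cong\bigoplus_{i=1}^u\cF|_{P_i}$ for general points $P_i$. The
connecting map $H^0(\cF)\to H^0(\cF)^*$ is the form $\xi(v\wedge v')$, where
$\det\cF=\omega\otimes Q\otimes N^{-1}$. This form is nondegenerate when
$\xi$ is a sum of evaluations at the $P_i$, and hence for general $\xi$.
\end{ex}

\section{Further discussion}

The computation in Example \ref{ex:gg} remains valid for $m=1$. In rank $2$
it then gives $\binom k2+\binom{k-2}2$, so our refinement of the
Bertram-Feinberg-Mukai bound is sharp on hyperelliptic curves of large genus.
We have not determined whether Theorem \ref{thm:all} is sharp for every pair
$\delta_1,\delta_2$.

Our bounds are optimal as functions of $r$, $k$ and $m$, with the curve
allowed to vary. Better bounds can hold on a restricted class of curves, as
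Zhang's theorem shows. We leave open whether Theorem \ref{thm:ss} holds in
positive characteristic, and what its analogue is in higher rank.

\end{document}
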